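\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\begin{document}

\title[Endpoint continuity of maximal operators of convolution type]{A short proof of the endpoint continuity of maximal operators of convolution type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Gonz\'alez-Riquelme: for the Poisson, heat and fractional Poisson kernels, the derivative of the maximal function $u^{*}$ depends continuously in $L^{1}(\R)$ on $u\in W^{1,1}(\R)$. Given $u_j\to u$, we compare $u_j^{*}$ with $\max\{|u_j|,\,u^{*}-\|u_j^{*}-u^{*}\|_\infty\}$ instead of $|u_j|$. Continuity then follows from the same elementary inequality that gives boundedness.
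\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical background}
For $p>1$ the Hardy--Littlewood maximal operator $M$ is bounded on $W^{1,p}(\R^d)$, by a theorem of Kinnunen \cite{Ki}. Since $f\mapsto\nabla Mf$ is not sublinear, continuity is a separate question, which Luiro \cite{Lu} answered in that range. For $p=d=1$, the derivative of the maximal function was bounded in $L^1$ by Tanaka \cite{Ta} in the uncentered case and by Kurka \cite{Ku} in the centered case.

Continuity at this endpoint was obtained for the uncentered operator by Carneiro, Madrid and Pierce \cite{CMP}, with extensions in \cite{CGRM,GRK}. The first result for centered operators is due to Gonz\'alez-Riquelme \cite{GR} and is the subject of this note. He later treated the centered Hardy--Littlewood operator as well \cite{GR2}. A recent preprint of Long \cite{Lo} contains continuity results in dimensions $d\ge2$ for compactly supported kernels, a class that excludes the kernels below.

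\subsection{Maximal operators of convolution type}
Given a kernel $\phi\ge0$ with $\int_\R\phi=1$, put $\phi_t(x)=t^{-1}\phi(x/t)$. For a real-valued $u\in W^{1,1}(\R)$, set
$$\tilde u(x,t)=(|u|*\phi_t)(x),\qquad u^{*}(x)=\sup_{t>0}\tilde u(x,t).$$
We consider the Poisson, heat and fractional Poisson kernels
$$\varphi_1(x)=\frac{1}{\pi(1+x^2)},\qquad \varphi_2(x)=\frac{e^{-x^2/4}}{\sqrt{4\pi}},\qquad \varphi_3^{\alpha}(x)=\frac{C_\alpha}{(1+x^2)^{(2-\alpha)/2}}\quad(0<\alpha<1),$$
where $C_\alpha$ makes the integral equal to $1$. Dilating $\phi$ does not change $u^{*}$, and multiplying $\phi$ by a positive constant only rescales $u^{*}$, so the normalizations do not affect the following statement.

\begin{theorem}[Gonz\'alez-Riquelme \cite{GR}]\label{main}
Let $\phi\in\{\varphi_1,\varphi_2,\varphi_3^{\alpha}\}$. For each $u\in W^{1,1}(\R)$, the function $u^{*}$ is locally absolutely continuous and $(u^{*})'\in L^1(\R)$. If $u_j\to u$ in $W^{1,1}(\R)$, then
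$$\|(u_j^{*})'-(u^{*})'\|_1\to0.$$
\end{theorem}

As in \cite{GR}, the starting point is the convexity of $u^{*}$ on the intervals where $u^{*}>|u|$, a property discovered by Carneiro and Svaiter \cite{CS}. We also take from \cite[Lemma 9]{GR} the idea of approximating a derivative by a step function and subtracting the corresponding linear function on each step.

The proof in \cite{GR} splits the line according to where $u^{*}$ and $u_j^{*}$ touch $|u|$ and $|u_j|$. To handle the resulting sets, it establishes a uniform tail estimate, the convergence $\|(u_j^{*})'\|_1\to\|(u^{*})'\|_1$ (by a partition argument modeled on \cite{GRK}), and the almost everywhere convergence of the derivatives on $\{u^{*}>|u|\}$. It also follows certain components of $\{u_j^{*}>|u_j|\}$ along subsequences, and applies the Brezis--Lieb lemma twice.

We replace all of these steps with one observation. The function $u_j^{*}$ is convex away from its contact set with \emph{any} continuous function lying between $|u_j|$ and $u_j^{*}$. One such function,
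$$\max\big\{|u_j|,\ u^{*}-\|u_j^{*}-u^{*}\|_\infty\big\},$$
is uniformly close to $u_j^{*}$, and its derivative tends to $(u^{*})'$ in $L^1(\R)$. This is shown in Section \ref{sec:tool}, and the theorem follows in a few lines in Section \ref{sec:proof}. The three facts in Section \ref{sec:prelim} are essentially known. We prove them in full, so that the argument rests only on textbook real analysis.

\section{Preliminaries}\label{sec:prelim}

Fix one of the three kernels. Functions in $W^{1,1}(\R)$ are identified with their continuous representatives, which are uniformly continuous and satisfy $\|u\|_\infty\le\|u'\|_1$. For every $x\in\R$ we have
\begin{equation}\label{limits}
\lim_{t\to0}\tilde u(x,t)=|u(x)|,\qquad \lim_{t\to\infty}\tilde u(x,t)=0,
\end{equation}
the latter because $\tilde u(x,t)\le t^{-1}\|\phi\|_\infty\|u\|_1$. From \eqref{limits} and $\int\phi=1$ we obtain, for $u,v\in W^{1,1}(\R)$,
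\begin{equation}\label{sup}
|u|\le u^{*}\le\|u\|_\infty,\qquad \|u^{*}-v^{*}\|_\infty\le\|u-v\|_\infty .
\end{equation}
Taking $v$ to be a translate of $u$ shows that $u^{*}$ is continuous.

Let $g:\R\to\R$ be continuous. We call a locally absolutely continuous function $f:\R\to\R$ an \emph{obstacle} for $g$ if $f\le g$ and $g$ is convex on every interval contained in $\{g>f\}$.

The next proposition is due to \cite[Lemmas 8 and 12]{CS} for the heat and Poisson kernels and to \cite[Proposition 2]{GR} for $\varphi_3^\alpha$; see also \cite{CFS}. The usual proof of the weak maximum principle gives all three cases at once.

\begin{proposition}\label{convex}
If $u\in W^{1,1}(\R)$, then $|u|$ is an obstacle for $u^{*}$.
\end{proposition}

\begin{proof}
Regard $\varphi_1$ as $\varphi_3^{0}$. The function $\tilde u$ is smooth on $\R\times(0,\infty)$ and satisfies
\begin{equation}\label{pde}
\tilde u_{xx}-\frac{1}{2t}\,\tilde u_t=0\quad\text{if }\phi=\varphi_2,\qquad\qquad
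\tilde u_{xx}+\tilde u_{tt}+\frac{\alpha}{t}\,\tilde u_t=0\quad\text{if }\phi=\varphi_3^{\alpha}.
\end{equation}
Indeed, $\phi_t(x)$ is the heat kernel at time $t^2$ in the first case and $C_\alpha t^{1-\alpha}(x^2+t^2)^{(\alpha-2)/2}$ in the second, and direct differentiation shows that it solves the respective equation. Its derivatives are bounded in $x$, locally uniformly in $t$, so we may differentiate under the integral defining $\tilde u$.

Let $[a,b]\subset\{u^{*}>|u|\}$, and let $\ell$ be the affine function equal to $u^{*}$ at $a$ and $b$. We must show that $u^{*}\le\ell$ on $[a,b]$. Suppose not, and put $P(x)=\ell(x)+\eta(x-a)(b-x)$. For small $\eta>0$ the maximum of $u^{*}-P$ over $[a,b]$ is positive, so it is attained at some $x_0\in(a,b)$. Since $u^{*}(x_0)>|u(x_0)|$, by \eqref{limits} there is $t_0\in(0,\infty)$ with $\tilde u(x_0,t_0)=u^{*}(x_0)$. Then $\tilde u(x,t)-P(x)$ has a local maximum at $(x_0,t_0)$. At that point
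$$\tilde u_t=0,\qquad \tilde u_{tt}\le0,\qquad \tilde u_{xx}\le-2\eta<0,$$
which contradicts \eqref{pde}.
\end{proof}

The following is the variation comparison of \cite{CS}, with boundary terms and a slope $c$ as in the proofs of \cite[Lemmas 5 and 9]{GR}.

\begin{lemma}\label{variation}
Let $f$ be an obstacle for $g$, and put $w=g-f$. Then $g$ is locally absolutely continuous and, for all real numbers $a<b$ and $c$,
\begin{equation}\label{var}
\int_a^b|g'-c|\le\int_a^b|f'-c|+w(a)+w(b).
\end{equation}
\end{lemma}

\begin{proof}
Since $f(x)-cx$ is an obstacle for $g(x)-cx$, we may assume that $c=0$. Let $(p,q)$ be a component of the open set $(a,b)\cap\{w>0\}$. Note that $w(p)=0$ unless $p=a$, and $w(q)=0$ unless $q=b$. On $[p,q]$ the function $g$ is convex and continuous. Hence it is absolutely continuous there, and monotone on each side of a minimum point $m\in[p,q]$. Using $g(m)\ge f(m)$, we get
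\begin{align*}
\int_p^q|g'|=g(p)+g(q)-2g(m)&\le f(p)+f(q)-2f(m)+w(p)+w(q)\\
&\le\int_p^q|f'|+w(p)+w(q).
\end{align*}
Define $h$ almost everywhere on $\R$ by $h=g'$ on $\{w>0\}$ and $h=f'$ on $\{w=0\}$. Summing over the components gives
$$\int_a^b|h|\le\int_a^b|f'|+w(a)+w(b).$$
In particular $h$ is integrable on $(a,b)$, and therefore
$$\int_a^b(h-f')=\sum_{(p,q)}\big(w(q)-w(p)\big)=w(b)-w(a).$$
Thus $g(b)-g(a)=\int_a^bh$ for all $a<b$. So $g$ is locally absolutely continuous with $g'=h$ almost everywhere, and \eqref{var} follows.
\end{proof}

By Proposition \ref{convex}, the lemma applies to $f=|u|$ and $g=u^{*}$, so $u^{*}$ is locally absolutely continuous. Taking $c=0$, using \eqref{sup}, and letting $a\to-\infty$ and $b\to\infty$, we find
\begin{equation}\label{bounded}
\|(u^{*})'\|_1\le\|u'\|_1+2\|u\|_\infty<\infty .
\end{equation}

Finally, we need the continuity of the maximum of two functions; compare \cite[Lemmas 11 and 14]{CMP}.

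\begin{lemma}\label{max}
Let $f_j,g_j,f,g$ be locally absolutely continuous, with derivatives in $L^1(\R)$. Suppose that $f_j\to f$ and $g_j\to g$ pointwise, and that $f_j'\to f'$ and $g_j'\to g'$ in $L^1(\R)$. Then $(\max\{f_j,g_j\})'\to(\max\{f,g\})'$ in $L^1(\R)$.
\end{lemma}

\begin{proof}
Put $w_j=f_j-g_j$ and $w=f-g$. As $2\max\{f,g\}=f+g+|w|$, it suffices to show that $|w_j|'\to|w|'$ in $L^1(\R)$. Any locally absolutely continuous $w$ satisfies $|w|'=(\sgn w)\,w'$ almost everywhere, and $w'=0$ almost everywhere on $\{w=0\}$; see \cite[Lemmas 7.6 and 7.7]{GT}. Hence
$$\big\||w_j|'-|w|'\big\|_1\le\|w_j'-w'\|_1+\int_{\{w\ne0\}}|\sgn w_j-\sgn w|\,|w'|,$$
and the last integral tends to $0$ by dominated convergence.
\end{proof}

\section{The new tool}\label{sec:tool}

If we apply \eqref{var} to $u_j^{*}$ with the obstacle $|u_j|$, the boundary terms need not be small. We make them small at every point by raising the obstacle. Maxima like the one below are familiar as competitors in the stability theory of obstacle problems; here the maximum serves as the obstacle itself.

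\begin{lemma}\label{raise}
Let $u_j\to u$ in $W^{1,1}(\R)$, and define
$$\delta_j=\|u_j^{*}-u^{*}\|_\infty,\qquad f_j=\max\{|u_j|,\ u^{*}-\delta_j\}.$$
Then $f_j$ is an obstacle for $u_j^{*}$, and
$$\|u_j^{*}-f_j\|_\infty\le2\delta_j\to0,\qquad \|f_j'-(u^{*})'\|_1\to0.$$
\end{lemma}

\begin{proof}
The function $f_j$ is locally absolutely continuous because $|u_j|$ and $u^{*}$ are. By \eqref{sup} we have $\delta_j\to0$ and
$$|u_j|\le f_j\le u_j^{*}\le u^{*}+\delta_j\le f_j+2\delta_j .$$
In particular $\{u_j^{*}>f_j\}\subset\{u_j^{*}>|u_j|\}$, so $f_j$ is an obstacle for $u_j^{*}$ by Proposition \ref{convex}.

Lemma \ref{max}, applied to $u_j$ and $-u_j$, gives $|u_j|'\to|u|'$ in $L^1(\R)$. By \eqref{bounded} we may apply it again, to $|u_j|$ and $u^{*}-\delta_j$. This yields $f_j'\to(\max\{|u|,u^{*}\})'=(u^{*})'$ in $L^1(\R)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

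The first assertion was proved in \eqref{bounded} and the lines preceding it. Let $u_j\to u$ in $W^{1,1}(\R)$, and let $f_j$ and $\delta_j$ be as in Lemma \ref{raise}. Fix a compactly supported step function $v$ with $N$ jumps. For each $R>0$, the jumps divide $(-R,R)$ into at most $N+1$ intervals on which $v$ is constant. On each of them apply \eqref{var} with $g=u_j^{*}$, $f=f_j$ and $c$ equal to the value of $v$. Adding these inequalities and letting $R\to\infty$, we obtain
$$\|(u_j^{*})'-v\|_1\le\|f_j'-v\|_1+4(N+1)\delta_j .$$
By Lemma \ref{raise}, the right-hand side tends to $\|(u^{*})'-v\|_1$. The triangle inequality now gives
$$\limsup_{j\to\infty}\|(u_j^{*})'-(u^{*})'\|_1\le2\,\|(u^{*})'-v\|_1 .$$
Since such step functions are dense in $L^1(\R)$, the left-hand side is $0$. \qed

\subsection{Concluding remarks}
The argument uses only three properties of the maximal functions: they are bounded and continuous, $|u|$ and $|u_j|$ are obstacles for $u^{*}$ and $u_j^{*}$, and $u_j^{*}\to u^{*}$ uniformly. It therefore applies without change to $\varphi_3^{\alpha}$ for every real $\alpha<1$, and it allows the kernel to vary with $j$. For instance, let $\alpha_j,\alpha<1$ with $\alpha_j\to\alpha$, and let $u_j\to u$ in $W^{1,1}(\R)$. If $u_j^{*}$ is formed with $\varphi_3^{\alpha_j}$ and $u^{*}$ with $\varphi_3^{\alpha}$, then
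$$\delta_j\le\|u_j-u\|_\infty+\|u\|_\infty\,\|\varphi_3^{\alpha_j}-\varphi_3^{\alpha}\|_1\to0 .$$
Hence $(u^{*})'\in L^1(\R)$ is jointly continuous in $(u,\alpha)\in W^{1,1}(\R)\times(-\infty,1)$.

\end{document}
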